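\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On the numerical radius of operators in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, up to a universal constant, the numerical index of a real Banach lattice is at least the infimum of the numerical indices of its two-dimensional sublattices. In particular, the numerical radius is equivalent to the operator norm whenever the spans of disjoint pairs stay away from the Euclidean plane. The equivalence also holds on every real rearrangement invariant space whose Boyd indices lie strictly on one side of $2$. Finally, for a real lattice $X$ not containing $c_0$, we prove that $n(X)>0$ if and only if the almost isometries of the complexification of $X$ are close to disjointness preserving isomorphisms, and we obtain the optimal rate.
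\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Given a real or complex Banach space $X$, let $\mathcal L(X)$ be its algebra of bounded operators. Call $(x,x^*)\in X\times X^*$ a \emph{state} if $\|x\|=\|x^*\|=x^*(x)=1$. The \emph{numerical radius} of $T\in\mathcal L(X)$ and the \emph{numerical index} of $X$ are
$$
v(T)=\sup\{|x^*(Tx)|\,:\ (x,x^*)\text{ a state}\},\qquad n(X)=\inf\{v(T)\,:\ \|T\|=1\}.
$$
The index goes back to \cite{DMPW}; see \cite{BD,KMP} for background. It is at least $1/e$ in the complex case. In the real case it vanishes for Hilbert spaces of dimension greater than one, and already deciding whether it is positive can be difficult.

For real $L_p$-spaces with $p\neq2$, positivity was proved by Mart\'in, Mer\'i and Popov \cite{MMP1}, who improved their estimate in \cite{MMP2} and conjectured there that the index of $L_p$ is the numerical radius $M_p$ of the rotation of $\ell_p^2$. Chiclana \cite{Ch} has shown that $n(\ell_p^2)=M_p$. However, the conjecture fails in dimension three, by a result of Colbrook reported in \cite{Pe}, and Perelmuter \cite{Pe} has disproved its complex counterpart. Thus the plane does not determine $n(L_p)$ exactly. The lower bounds in \cite{MMP1,MMP2} rely on the formula for the duality map of $L_p$. For other lattices there are general upper bounds \cite{MMPR}, but we know of no general lower bound. The cases of Lorentz and Orlicz spaces are raised in \cite[Problem~6]{KMP}.

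Our first goal is to show that the reduction to the plane is valid up to a universal constant, and in every Banach lattice. By a \emph{disjoint plane} of a real Banach lattice $X$ we mean the span $F$ of two disjoint nonzero vectors. It is isometric to the sublattice spanned by their moduli. With $d$ denoting the Banach--Mazur distance, put
$$
\delta(X)=\inf\bigl\{\max\{n(F),\,\log d(F,\ell_2^2)\}\,:\ F\text{ a disjoint plane of }X\bigr\}\in[0,1].
$$
We prove that
$$
n(X)\geq \frac{\delta(X)}{8000}
$$
for every real Banach lattice $X$ of dimension greater than one. We do not compute $n(L_p)$, and for that space our constant is worse than the one in \cite{MMP2}. The point is that the estimate needs no information on the norm beyond its two-dimensional sections.

Next, we consider real rearrangement invariant (r.i.) spaces, where a stronger statement is available. If $n(X)=0$, then $X$ contains almost isometric copies of every $\ell_2^k$ spanned by disjoint \emph{equimeasurable} functions. Consequently, $n(X)>0$ whenever the Boyd indices of $X$ are both smaller or both greater than $2$. This condition does not depend on the choice of an equivalent r.i.\ norm.

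Finally, we show that the real numerical index of a lattice governs the isometric structure of its complexification $X_\C$. On many complex lattices, Hermitian operators are multipliers and surjective isometries preserve disjointness. This was proved by Lamperti \cite{La} for the isometries of $L_p$, by Lumer \cite{Lu} for reflexive Orlicz spaces, and by Kalton and Wood \cite{KW} for $1$-unconditional bases without Hilbert components. Alspach \cite{Al} proved that the theorem for $L_p$ is stable under small perturbations. Suppose that $X$ does not contain $c_0$ and that $n(X)>0$. We prove that, for small $\eps$, every isomorphism $U$ from $X_\C$ onto a complex Banach lattice with $\|U\|\|U^{-1}\|\leq1+\eps$ admits a disjointness preserving isomorphism $V$ with
$$
\|U^{-1}V-I\|\leq \frac{20\,\eps}{n(X)}.
$$
There is a similar estimate for almost Hermitian operators. Both have the optimal order as $n(X)\to0$, and no such stability holds when $n(X)=0$.

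The closest antecedents concern operators whose numerical radius is exactly zero. Rosenthal \cite{Ro} described these on real spaces with a $1$-unconditional basis in terms of Hilbert components; see also \cite{MMR}, and \cite{KR} for the isometries of real r.i.\ spaces. In finite dimension, compactness turns such results into lower bounds for the index, but the bounds depend on the space. Our proof replaces compactness by a quantitative form of Sinclair's theorem \cite{Si} that the norm of a Hermitian operator equals its spectral radius. We apply it to an off-diagonal corner of the operator, where an approximate eigenvector splits into two disjoint vectors which the operator rotates.

Section~\ref{sec:lattice} contains the reduction to the plane, Section~\ref{sec:ri} deals with r.i.\ spaces, and Section~\ref{sec:complex} with complex lattices. Some open problems close the paper.

We now collect the facts used throughout. Write
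$$
w(T)=\sup\{|\re x^*(Tx)|\,:\ (x,x^*)\text{ a state}\},
$$
so that $w=v$ on real spaces. By the Lumer--Phillips theorem (see \cite{BD}),
\begin{equation}\label{eq:exp}
w(T)\leq\eps\quad\Longleftrightarrow\quad\|e^{tT}\|\leq e^{\eps|t|}\ \text{ for all }t\in\R,
\end{equation}
and in computing $w(T)$ it suffices to use one state for each unit vector. In particular, $v(T^*)=v(T)$ on real spaces, whence $n(X^*)\leq n(X)$.

For Banach lattices we follow \cite{AA,MN}. If $P$ is a band projection, we write $P^\perp=I-P$ and call $I-2P$ a \emph{symmetry}. The symmetries form an abelian group of isometries. If $P,Q$ are band projections with $PQ=0$, then
$$
QTP+PTQ=\frac14\sum_{\alpha,\beta=\pm1}\alpha\beta\,\sigma_{\alpha,\beta}\,T\,\sigma_{\alpha,\beta},\qquad \sigma_{\alpha,\beta}=\alpha P+\beta Q+(I-P-Q).
$$
Since conjugation by a surjective isometry preserves both $\|\cdot\|$ and $w$, we get
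\begin{equation}\label{eq:corner}
\|QTP\|\leq\|QTP+PTQ\|\leq\|T\|,\qquad w(QTP+PTQ)\leq w(T).
\end{equation}

\section{The numerical index of a real Banach lattice}\label{sec:lattice}

This section is devoted to the following result.

\begin{theorem}\label{t:main}
Let $X$ be a real Banach lattice with $\dim X\geq2$. Then
$$
n(X)\geq\frac{\delta(X)}{8000}.
$$
\end{theorem}

We need three auxiliary results. The first one says that an operator with small numerical radius has a large off-diagonal corner.

\begin{lemma}\label{l:corner}
Let $X$ be a Dedekind complete real Banach lattice, and let $T\in\mathcal L(X)$ satisfy $\|T\|=1$ and $v(T)<1/4$. Then $\|P^\perp TP\|>1/20$ for some band projection $P$.
\end{lemma}

\begin{proof}
Suppose that $\|P^\perp TP\|\leq1/20$ for every band projection $P$. Fix $0<\kappa<1/10$ and a unit vector $x$ with $\|Tx\|\geq1-2\kappa$. After conjugating $T$ by a symmetry, we may assume that $x\geq0$.

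Let $P_\pm$ be the projections onto the bands generated by the disjoint vectors $(\pm Tx-x/2)^+$. Then $|(I-P_+-P_-)Tx|\leq x/2$, so
$$
\|P_+Tx\|+\|P_-Tx\|\geq\tfrac12-2\kappa.
$$
Replacing $T$ by $-T$ if necessary, we obtain a band projection $P$ with
$$
\|PTx\|\geq\tfrac14-\kappa\qquad\text{and}\qquad PTx\geq\tfrac12Px.
$$
Put $y=Px$. Then $\|PTx-PTy\|=\|PTP^\perp x\|\leq1/20$, and hence $\|y\|\geq\|PTy\|\geq1/5-\kappa$. Take a positive norm-one functional $y^*$ with $y^*(y)=\|y\|$. We may replace it by $y^*\circ P$. Then
$$
v(T)\|y\|\geq y^*(PTy)\geq y^*(PTx)-\tfrac1{20}\geq\tfrac12\|y\|-\tfrac1{20}.
$$
Dividing by $\|y\|$ and letting $\kappa\to0$, we get $v(T)\geq1/4$, a contradiction.
\end{proof}

The second result is the substitute for Sinclair's theorem. Its proof uses the classical device of multiplying a resolvent by a polynomial which vanishes where the contour crosses the imaginary axis.

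\begin{lemma}\label{l:eigen}
Let $Z$ be a complex Banach space and $0<\eps\leq1/20$. Let $S\in\mathcal L(Z)$ satisfy $\|S\|=1$ and $\|e^{tS}\|\leq e^{\eps|t|}$ for all $t\in\R$. Then there are $\lambda\in\R$ and a unit vector $y\in Z$ such that
$$
|\lambda|\geq\tfrac14\qquad\text{and}\qquad\|Sy-i\lambda y\|\leq3\eps.
$$
\end{lemma}

\begin{proof}
Assume the contrary, and define $\rho>0$ by $\rho^2=\frac1{16}+4\eps^2\leq0.0725$. Let $\mu=s+i\lambda$ with $|\mu|\geq\rho$, and let $y$ be a unit vector. If $|s|\geq2\eps$, the Laplace transform formula for the resolvent gives
$$
\|(\mu-S)y\|\geq|s|-\eps\geq\max\{\eps,|s|/2\}.
$$
If $|s|<2\eps$, then $|\lambda|\geq1/4$, and our assumption gives
$$
\|(\mu-S)y\|\geq3\eps-|s|\geq\max\{\eps,|s|/2\}.
$$
A spectral value of maximal modulus is an approximate eigenvalue, so the spectral radius of $S$ is less than $\rho$. Moreover, on the circle $|\mu|=\rho$ we have
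$$
|\re\mu|\,\|(\mu-S)^{-1}\|\leq2\qquad\text{and}\qquad|\mu^2+\rho^2|=2\rho\,|\re\mu|.
$$
Therefore,
$$
\|S^2+\rho^2I\|=\left\|\frac1{2\pi i}\int_{|\mu|=\rho}(\mu^2+\rho^2)(\mu-S)^{-1}\,d\mu\right\|\leq4\rho^2,
$$
and so $\|S^2\|\leq5\rho^2\leq0.3625$. On the other hand, Taylor's formula gives
$$
4S=e^{2S}-e^{-2S}-\int_0^2(2-t)\,S^2\bigl(e^{tS}-e^{-tS}\bigr)\,dt.
$$
It follows that $4\leq e^{2\eps}(2+4\|S^2\|)\leq3.45\,e^{1/10}<3.9$, which is absurd.
\end{proof}

The third result produces the plane. The vector $z$ in its statement is not needed for Theorem~\ref{t:main}, but it will be essential in Section~\ref{sec:ri}.

\begin{prop}\label{p:rotation}
Let $X$ be a real Banach lattice, $P,Q$ band projections with $PQ=0$, and $0<\eps\leq1/400$. Suppose that $T\in\mathcal L(X)$ satisfies $QTP\neq0$ and $v(T)\leq\eps\|QTP\|$. Then there are nonzero vectors $a\in PX$ and $b\in QX$ such that, for every $z\in(I-P-Q)X$, the function
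$$
t\longmapsto\log\|z+a\cos t+b\sin t\|
$$
is $50\eps$-Lipschitz on $\R$.
\end{prop}

\begin{proof}
Let $S$ be $QTP+PTQ$ divided by its norm. By \eqref{eq:corner}, $v(S)\leq\eps$. The band $(P+Q)X$ is invariant under $S$, and the restriction of $S$ to it has norm one. Let $Z$ be the complexification of this band with the norm
$$
\|y\|=\max_{\theta\in\R}\|\re(e^{i\theta}y)\|.
$$
Real operators keep their norms on $Z$. Hence \eqref{eq:exp} and Lemma~\ref{l:eigen} provide $|\lambda|\geq1/4$ and a unit vector $y\in Z$ with $\|Sy-i\lambda y\|\leq3\eps$. Since $QS=SP$ and $PS=SQ$, we have
$$
\|SPy-i\lambda Qy\|\leq3\eps\qquad\text{and}\qquad\|SQy-i\lambda Py\|\leq3\eps.
$$
Put $a=\re(Py)$ and $b=\re(iQy)$. These vectors have norm at most one. One of $Py$, $Qy$ has norm at least $1/2$, so after multiplying $y$ by a unimodular scalar we may assume that $\max\{\|a\|,\|b\|\}\geq1/2$. Taking real parts above, we obtain
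$$
\|Sa-\lambda b\|\leq3\eps\qquad\text{and}\qquad\|Sb+\lambda a\|\leq3\eps.
$$
Thus $u(t)=a\cos t+b\sin t$ satisfies $\|Su(t)-\lambda u'(t)\|\leq3\sqrt2\,\eps$.

Fix $z\in(I-P-Q)X$, so that $Sz=0$, and let $\varphi(t)=\|z+u(t)\|$. This function is Lipschitz. Let $t$ be a point where it is differentiable, and take a norm-one functional $x^*$ with $x^*(z+u(t))=\varphi(t)$. The nonnegative function $\tau\mapsto\varphi(\tau)-x^*(z+u(\tau))$ vanishes at $t$, so $\varphi'(t)=x^*(u'(t))$. Therefore,
\begin{equation}\label{eq:ode}
|\varphi'(t)|\leq\frac{|x^*(S(z+u(t)))|+3\sqrt2\,\eps}{|\lambda|}\leq4\eps\bigl(\varphi(t)+3\sqrt2\bigr).
\end{equation}

For $z=0$ we have $\varphi\leq\sqrt2$, so $\varphi$ varies by at most $8\sqrt2\,\pi\eps<1/10$ on $[0,\pi/2]$. It is at least $1/2$ at one endpoint. Hence $\|u(t)\|\geq2/5$ on $[0,\pi/2]$, and then on $\R$ because $a$ and $b$ are disjoint. In particular, $a,b\neq0$. For general $z$ we have $\varphi(t)\geq\|u(t)\|\geq2/5$, and \eqref{eq:ode} gives
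$$
\frac{|\varphi'(t)|}{\varphi(t)}\leq4\eps\Bigl(1+\frac{15\sqrt2}{2}\Bigr)\leq50\eps
$$
almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume first that $X$ is Dedekind complete. Suppose that $\|T\|=1$ and $v(T)<\nu<\delta(X)/8000$. By Lemma~\ref{l:corner}, there is a band projection $P$ with $\|P^\perp TP\|>1/20$. Apply Proposition~\ref{p:rotation} with $Q=P^\perp$ and $\eps=20\nu<1/400$, and let $F$ be the span of the resulting vectors $a$ and $b$.

Define $J\in\mathcal L(F)$ by $Ja=b$ and $Jb=-a$. Then $\|J\|\geq1$ because $J^2=-I$. The operator $e^{tJ}$ is the rotation by the angle $t$ in the basis $(a,b)$, so $\|e^{tJ}\|\leq e^{50\eps|t|}$. By \eqref{eq:exp}, $n(F)\leq v(J)\leq50\eps$. Also, all values of $\|a\cos t+b\sin t\|$ are taken on $[0,\pi/2]$, so $\log d(F,\ell_2^2)\leq25\pi\eps\leq80\eps$. Hence $\delta(X)\leq1600\nu<\delta(X)$, a contradiction.

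For general $X$, the bidual $X^{**}$ is Dedekind complete and $n(X)\geq n(X^{**})$. By the principle of local reflexivity for lattices \cite{Be}, every finite-dimensional sublattice of $X^{**}$ is, for each $\eta>0$, $(1+\eta)$-isomorphic to a sublattice of $X$. The numerical index is continuous with respect to the Banach--Mazur distance \cite{FMP}. Therefore $\delta(X^{**})\geq\delta(X)$, and the result follows.
\end{proof}

Since the hypothesis passes to sublattices, we obtain a two-sided estimate.

\begin{corollary}\label{c:hereditary}
Let $X$ be a real Banach lattice with $\dim X\geq2$. Let $Y$ range over its nonzero closed sublattices, and $F$ over its two-dimensional ones. Then
$$
\frac1{8000}\inf_F n(F)\leq\inf_Y n(Y)\leq\inf_F n(F).
$$
These infima are positive if and only if $\inf_F d(F,\ell_2^2)>1$.
\end{corollary}

\begin{proof}
One-dimensional spaces have index one, and $\delta(Y)\geq\delta(X)$ for every other $Y$. So Theorem~\ref{t:main} gives the inequalities and the ``if'' part. The converse follows from $n(\ell_2^2)=0$ and the continuity of the index.
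\end{proof}

\begin{corollary}\label{c:estimates}
Let $X$ be a real Banach lattice. Suppose that either
\begin{itemize}
\item $2<p<\infty$ and $\|a+b\|^p\leq\|a\|^p+\|b\|^p$ for all disjoint $a,b\in X$, or
\item $1\leq p<2$ and the reverse inequality holds for all disjoint $a,b\in X$.
\end{itemize}
Then
$$
n(X)\geq\frac{\log2}{8000}\Bigl|\frac12-\frac1p\Bigr|.
$$
\end{corollary}

\begin{proof}
For disjoint unit vectors $a,b$, we have $\|a\pm b\|\leq2^{1/p}$ in the first case and $\|a\pm b\|\geq2^{1/p}$ in the second. The parallelogram law then shows that their span is at distance at least $2^{|1/2-1/p|}$ from $\ell_2^2$.
\end{proof}

\begin{remark}
The order of Corollary~\ref{c:estimates} is optimal as $p\to2$. Indeed,
$$
n(\ell_p^2)\leq M_p=\max_{0\leq t\leq1}\frac{|t^{p-1}-t|}{1+t^p}=O(|p-2|).
$$
\end{remark}

\section{The numerical index of rearrangement invariant spaces}\label{sec:ri}

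In this section $\Omega$ is $[0,1]$ or $(0,\infty)$ with Lebesgue measure, or $\N$ with counting measure. By an \emph{r.i.\ space} we mean a nonzero real Banach lattice $X$ which is an order ideal of measurable functions on $\Omega$ and has the following property: if $x\in X$ and $|y|$ is equimeasurable with $|x|$, then $y\in X$ and $\|y\|=\|x\|$. Such a space is Dedekind complete, and its band projections are the multiplications by characteristic functions.

\begin{theorem}\label{t:ri}
Let $X$ be an r.i.\ space, $k\in\N$, and
$$
n(X)<\nu\leq\frac1{8000(k+2)^2}.
$$
Put $K=\exp\bigl(1600\,k(k+2)^2\nu\bigr)$. Then there are disjoint equimeasurable functions $a_1,\dots,a_k\in X$ such that
$$
K^{-1}\Bigl(\sum_{l=1}^k\alpha_l^2\Bigr)^{1/2}\leq\Bigl\|\sum_{l=1}^k\alpha_la_l\Bigr\|\leq K\Bigl(\sum_{l=1}^k\alpha_l^2\Bigr)^{1/2}\qquad(\alpha_1,\dots,\alpha_k\in\R).
$$
\end{theorem}

In the terminology of \cite{As}, if $n(X)=0$ then $\ell_2$ is symmetrically finitely representable in $X$.

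\begin{proof}
Split $\Omega$ into $k+2$ sets $\Omega_1,\dots,\Omega_{k+2}$ which are mapped onto one another by measure preserving bijections, up to null sets. Take $T$ with $\|T\|=1$ and $v(T)<\nu$. By Lemma~\ref{l:corner}, there is a measurable set $A$ such that $\|\mathbf 1_{\Omega\setminus A}T\mathbf 1_A\|>1/20$. Hence, for some $i$ and $j$, the projections $P=\mathbf 1_{\Omega_i\cap A}$ and $Q=\mathbf 1_{\Omega_j\setminus A}$ satisfy
$$
\|QTP\|>\frac1{20(k+2)^2}.
$$
Apply Proposition~\ref{p:rotation} with $\eps=20(k+2)^2\nu$. Multiplying $a$ and $b$ by the same scalar, we may assume that $\|b\|=1$. At least $k$ sets of the partition differ from $\Omega_i$ and $\Omega_j$. Place copies $a_1,\dots,a_k$ of $a$ on $k$ of them.

It suffices to consider coefficients $\alpha_l\geq0$. For $0\leq r\leq k$, put
$$
z_r=\sum_{l>r}\alpha_la_l,\qquad \rho_r=\Bigl(\sum_{l\leq r}\alpha_l^2\Bigr)^{1/2},\qquad N_r=\|z_r+\rho_rb\|.
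$$
For $r\geq1$, rearrangement invariance allows us to replace $a_r$ by $a$:
$$
N_{r-1}=\|z_r+\alpha_ra_r+\rho_{r-1}b\|=\|z_r+\alpha_ra+\rho_{r-1}b\|.
$$
We have $(\alpha_r,\rho_{r-1})=\rho_r(\cos t,\sin t)$ for some $t\in[0,\pi/2]$, and $N_r$ is the same expression with $t=\pi/2$. If $\rho_r=0$, then $N_{r-1}=N_r$. Otherwise, Proposition~\ref{p:rotation} with $z=z_r/\rho_r$ gives
$$
e^{-80\eps}N_r\leq N_{r-1}\leq e^{80\eps}N_r.
$$
Since $N_0=\|\sum_l\alpha_la_l\|$, $N_k=\rho_k$ and $e^{80k\eps}=K$, the result follows by iteration.
\end{proof}

Recall that the Boyd indices $p_X\leq q_X$ have the following property \cite[\S2.b]{LT}. If $p<p_X$ and $q>q_X$, there is $C$ such that
$$
C^{-1}k^{1/q}\|a_1\|\leq\|a_1+\dots+a_k\|\leq Ck^{1/p}\|a_1\|
$$
for all $k$ and all disjoint equimeasurable $a_1,\dots,a_k\in X$. Comparing this with Theorem~\ref{t:ri} for large $k$, we obtain the following.

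\begin{corollary}\label{c:boyd}
Let $X$ be an r.i.\ space with $p_X>2$ or $q_X<2$. Then $X$ has positive numerical index under every equivalent r.i.\ norm.
\end{corollary}

This applies to the Lorentz spaces $L_{p,r}$ and $\ell_{p,r}$ for $1<p<\infty$, $p\neq2$, and $1\leq r\leq\infty$. It also applies to the Orlicz spaces for which $\Phi(t)/t^p$ is nondecreasing for some $p>2$ or nonincreasing for some $p<2$.

Theorem~\ref{t:ri} gives information beyond the Boyd indices. The next result illustrates this, and also shows that an r.i.\ space which is not isomorphic to a Hilbert space may have index zero.

\begin{prop}
Let $1\leq p<r<\infty$, and let $X=L_p(0,\infty)\cap L_r(0,\infty)$ with the norm $(\|x\|_p^2+\|x\|_r^2)^{1/2}$. Then $n(X)=0$ if and only if $2\in\{p,r\}$.
\end{prop}

\begin{proof}
Suppose that $n(X)=0$. Apply Theorem~\ref{t:ri} with $k=3$, let $\nu\to0$, and pass to limits $\alpha$ of $\|a_1\|_p^2$ and $\beta$ of $\|a_1\|_r^2$ along a subsequence. We obtain
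$$
\alpha j^{2/p}+\beta j^{2/r}-j=0\qquad(j=1,2,3).
$$
A nontrivial linear combination of three distinct powers has at most two positive zeros. Hence $2\in\{p,r\}$.

Conversely, let $\{p,r\}=\{2,s\}$. Let $a,b$ be $m^{-1/2}$ times the characteristic functions of two disjoint sets of measure $m$. The number $\kappa=\|a\|_s=m^{1/s-1/2}$ can be made arbitrarily small. The operator $Rx=(\int ax)\,b-(\int bx)\,a$ has norm at least one on $X$. Each $e^{tR}$ is an isometry of $L_2$, and $\|Rx\|_s\leq2\kappa\|x\|_2$. So $\|e^{tR}x-x\|_s\leq2\kappa|t|\|x\|_2$, and therefore $\|e^{tR}\|\leq1+2\kappa|t|$ on $X$. By \eqref{eq:exp}, $v(R)\leq2\kappa$.
\end{proof}

\section{Almost Hermitian operators and almost isometries}\label{sec:complex}

Throughout this section, $X$ is a real Banach lattice which does not contain $c_0$. Then $X$ is Dedekind complete and is a projection band in $X^{**}$. We give $X_\C=X\oplus iX$ its lattice norm $\|z\|=\|\,|z|\,\|$. A real operator $A$ satisfies $\|A\|_X\leq\|A\|_{X_\C}\leq2\|A\|_X$, and every state of $X$ extends to a state of $X_\C$.

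We use the following standard facts about the centre $\mathcal Z(X_\C)$, that is, the algebra of operators $M$ with $|Mz|\leq c|z|$ for some $c$ and all $z$ (see \cite[\S3.3]{AA} and \cite[\S3.1]{MN}).
\begin{itemize}
\item It is isometrically isomorphic to an algebra $C(K)$. Its idempotents are the band projections, and their span is dense.
\item It consists exactly of the bounded operators which commute with all band projections.
\item One has $|Mz|=|M|\,|z|$, and each $z$ equals $M|z|$ for some central $M$ with $|M|=I$. If $0\leq x\leq u$, then $x=Mu$ with $0\leq M\leq I$.
\end{itemize}
For a function space, the central operators are the multiplications by bounded functions.

We call an isomorphism $V$ between two such complex lattices a \emph{Lamperti isomorphism} if $P\mapsto VPV^{-1}$ is a bijection between their band projections. In that case both $V$ and $V^{-1}$ preserve disjointness.

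\begin{theorem}\label{t:complex}
Let $X$ be a real Banach lattice not containing $c_0$, and suppose that $n=n(X)>0$.
\begin{enumerate}
\item[(a)] For every $T\in\mathcal L(X_\C)$ there is $M\in\mathcal Z(X_\C)$ with $\|T-M\|\leq16\,w(T)/n$.
\item[(b)] Let $Y$ be a real Banach lattice, and let $U:X_\C\longrightarrow Y_\C$ be a complex-linear isomorphism with $\|U\|\|U^{-1}\|\leq1+\eps$, where $0<\eps\leq10^{-9}n^4$. Then there is a Lamperti isomorphism $V:X_\C\longrightarrow Y_\C$ with
$$
\|U^{-1}V-I\|\leq20\,\eps/n.
$$
Moreover, there is a lattice isomorphism $L$ from $X$ onto $Y$ with $\|L\|\|L^{-1}\|\leq1+40\,\eps/n$.
\end{enumerate}
\end{theorem}

Since $T$ is Hermitian exactly when $w(iT)=0$, part (a) applied to $iT$ says that almost Hermitian operators are almost central. We need two lemmas. The first one relates the real and the complex settings in both directions.

\begin{lemma}\label{l:transfer}
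Let $P$ be a band projection.
\begin{enumerate}
\item[(i)] $n(X)\,\|P^\perp TP\|\leq4\,w(T)$ for every $T\in\mathcal L(X_\C)$.
\item[(ii)] If $S\in\mathcal L(X)$ satisfies $S=P^\perp SP+PSP^\perp$, then its extension to $X_\C$ satisfies $w(S)\leq2v(S)$, where $v(S)$ is computed in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $T=T_1+iT_2$ with $T_1,T_2\in\mathcal L(X)$. Put $A=P^\perp TP+PTP^\perp$ and $D=P+iP^\perp$. As $D$ is a surjective isometry, \eqref{eq:corner} gives $w(D^{-1}AD)=w(A)\leq w(T)$. The real parts of $A$ and $D^{-1}AD$ are, respectively,
$$
P^\perp T_1P+PT_1P^\perp\qquad\text{and}\qquad P^\perp T_2P-PT_2P^\perp.
$$
Testing on real states, we see that both have numerical radius at most $w(T)$ in $X$. Hence $n(X)\|P^\perp T_jP\|_X\leq w(T)$ for $j=1,2$, and (i) follows.

(ii) Let $z$ be a unit vector. Write $z=Mx$ with $x=|z|$ and $M$ central, $|M|=I$. Choose a state $(x,x^*)$ of $X$. Then $(z,x^*\circ M^{-1})$ is a state of $X_\C$. If $M=M_1+iM_2$ with $M_1,M_2$ real, then
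$$
\re x^*(M^{-1}SMx)=x^*(M_1SM_1x)+x^*(M_2SM_2x).
$$
For real central operators $C_1,C_2$, put $N=C_1P+C_2P^\perp$. The expression
$$
x^*(NSNx)=x^*(C_2P^\perp SPC_1x)+x^*(C_1PSP^\perp C_2x)
$$
is bilinear in $(C_1,C_2)$. If $C_1$ and $C_2$ are symmetries, so is $N$, and the expression has modulus at most $v(S)$. The unit ball of the real centre is the closed convex hull of the symmetries, so the same bound holds whenever $\|C_1\|,\|C_2\|\leq1$. Taking $C_1=C_2=M_j$ finishes the proof.
\end{proof}

The second lemma is the usual averaging argument from the perturbation theory of amenable algebras \cite{Jo,RT}. For related results on operators which almost preserve bands, see \cite{OT}.

\begin{lemma}\label{l:average}
Let $G$ be an abelian group, and let $\pi_1,\pi_2$ be bounded representations of $G$ on $X_\C$ such that every $\pi_2(g)$ is a symmetry. For each $A\in\mathcal L(X_\C)$ there is $B\in\mathcal L(X_\C)$ with $\pi_2(g)B=B\pi_1(g)$ for all $g\in G$ and
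$$
\|B-A\|\leq\sup_{g\in G}\|\pi_2(g)A\pi_1(g)^{-1}-A\|.
$$
\end{lemma}

\begin{proof}
Let $m$ be an invariant mean on $G$, and define $\widetilde A:X_\C\longrightarrow X_\C^{**}$ by
$$
\langle\widetilde Az,z^*\rangle=m\Bigl(g\longmapsto z^*\bigl(\pi_2(g)A\pi_1(g)^{-1}z\bigr)\Bigr).
$$
Then $\pi_2(g)^{**}\widetilde A=\widetilde A\pi_1(g)$, and $\|\widetilde A-A\|$ satisfies the required estimate. The band projection $\Pi$ from $X_\C^{**}$ onto $X_\C$ is contractive and commutes with the symmetries $\pi_2(g)^{**}$. So $B=\Pi\widetilde A$ has the desired properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
(a) For a symmetry $\sigma=I-2P$, Lemma~\ref{l:transfer}(i) gives
$$
\|\sigma T\sigma-T\|=2\|P^\perp TP+PTP^\perp\|\leq16\,w(T)/n.
$$
Apply Lemma~\ref{l:average} with $A=T$ and with $\pi_1=\pi_2$ the identity representation of the group of symmetries. The resulting operator commutes with all band projections, so it is central.

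(b) The lattice $Y$ does not contain $c_0$, since it embeds into $X\oplus X$. We divide the proof into four steps.

\smallskip
\noindent\emph{Step 1: a first approximation of band projections.} Let $P$ be a band projection of $Y_\C$, and put $Q=U^{-1}PU$. Then $Q^2=Q$, $\|Q\|\leq1+\eps$, and
$$
\|I+(e^{it}-1)Q\|\leq1+\eps\qquad(t\in\R).
$$
Let $\zeta=z^*(Qz)$ for a state $(z,z^*)$. Then $|\zeta|\leq2$ and $\re\bigl((e^{\pm it}-1)\zeta\bigr)\leq\eps$, so $|\im\zeta|\sin t\leq\eps+t^2$ for $0<t<\pi$. Taking $t=\sqrt\eps$, we get $w(iQ)\leq3\sqrt\eps$. By (a), there is a central $M$ with
$$
\|Q-M\|\leq\eta:=48\sqrt\eps/n<1/100.
$$
It follows that $\|M^2-M\|\leq\eta(\|M\|+\|Q\|+1)\leq4\eta$. Thus $M$, regarded as an element of $C(K)$, takes its values within $8\eta$ of $\{0,1\}$. So there is a band projection $R=\theta(P)$ of $X_\C$ with $\|M-R\|\leq8\eta$. Therefore,
$$
s:=\|Q-R\|\leq9\eta\leq n/36.
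$$

\smallskip
\noindent\emph{Step 2: the linear estimate.} Put $E=Q-R$ and $D=R^\perp ER-RER^\perp$. The identity $Q^2=Q$ gives
$$
RER=-RE^2R\qquad\text{and}\qquad R^\perp ER^\perp=R^\perp E^2R^\perp,
$$
so these two operators have norm at most $s^2$. With $H=2RER-2R^\perp ER^\perp$, we have
$$
(I-2Q)(I-2R)=I+2D+H,\qquad(I-2R)(I-2Q)=I-2D+H.
$$
Both products have norm at most $1+\eps$. Hence $\|I\pm2D\|\leq1+\eps+4s^2$, and so $w(D)\leq\eps/2+2s^2$. Applying Lemma~\ref{l:transfer}(i) to the two corners of $D$, we obtain
$$
s\leq2s^2+\frac{8\,w(D)}n\leq\frac{4\eps}n+\frac{18s^2}n\leq\frac{4\eps}n+\frac s2.
$$
Thus $\|U^{-1}PU-\theta(P)\|\leq\beta:=8\eps/n$ for every band projection $P$ of $Y_\C$.

\smallskip
\noindent\emph{Step 3: construction of $V$.} Let $G$ be the group of symmetries of $Y_\C$. For $\sigma=I-2P\in G$, put
$$
\pi_1(\sigma)=U^{-1}\sigma U\qquad\text{and}\qquad\pi_2(\sigma)=I-2\theta(P).
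$$
Then $\pi_1$ is a representation bounded by $1+\eps$, and $\|\pi_1(\sigma)-\pi_2(\sigma)\|\leq2\beta$. It follows that
$$
\|\pi_2(\sigma)\pi_2(\tau)-\pi_2(\sigma\tau)\|\leq2\beta(3+\eps)<2.
$$
Distinct symmetries are at distance $2$, so $\pi_2$ is a representation too. Lemma~\ref{l:average} with $A=I$ gives an operator $W$ with $\|W-I\|\leq2\beta$ and $\pi_2(\sigma)W=W\pi_1(\sigma)$.

Put $V=UW^{-1}$. Then $V^{-1}PV=\theta(P)$ for every band projection $P$ of $Y_\C$. Also,
$$
\|U^{-1}V-I\|\leq\frac{2\beta}{1-2\beta}\leq\frac{20\eps}n,\qquad\|V\|\|V^{-1}\|\leq(1+\eps)\frac{1+2\beta}{1-2\beta}\leq1+\frac{40\eps}n.
$$
If $R$ is any band projection of $X_\C$, it commutes with every $\theta(P)$. So the idempotent $VRV^{-1}$ commutes with every $P$, and is therefore a band projection. This shows that $V$ is a Lamperti isomorphism.

\smallskip
\noindent\emph{Step 4: construction of $L$.} By density, $M\mapsto VMV^{-1}$ is an algebra isomorphism between the two centres, and so it preserves moduli. In particular, $|Vz|=\bigl|V|z|\bigr|$ for every $z$. Define $Lx=|Vx|$ for $x\geq0$. Given $x,x'\geq0$, put $u=x+x'$ and write $x=Mu$ with $0\leq M\leq I$. Then
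$$
Lx=(VMV^{-1})Lu\qquad\text{and}\qquad Lx'=(I-VMV^{-1})Lu,
$$
so $Lx+Lx'=Lu$. Hence $L$ extends to a positive operator from $X$ to $Y$. It sends disjoint positive vectors to disjoint vectors, so $|Lx|=L|x|=|Vx|$ for all $x\in X$. It is onto because $L|V^{-1}y|=y$ for $y\geq0$. Thus $L$ is a lattice isomorphism with $\|L\|\|L^{-1}\|\leq\|V\|\|V^{-1}\|$.
\end{proof}

The factor $1/n(X)$ in Theorem~\ref{t:complex} cannot be improved, as the next result shows.

\begin{prop}\label{p:converse}
Let $X$ be a real Banach lattice not containing $c_0$, and suppose that $n(X)<\nu\leq1/4$. Then there is $S\in\mathcal L(X_\C)$ with the following properties.
\begin{enumerate}
\item[(a)] $w(S)\leq2\nu$, and $\|S-M\|\geq1/20$ for every central $M$.
\item[(b)] For $0<s\leq1/200$, the operator $U=e^{sS}$ satisfies $\|U\|\|U^{-1}\|\leq e^{4\nu s}$, and $\|U^{-1}V-I\|\geq s/50$ for every Lamperti isomorphism $V$ of $X_\C$.
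\end{enumerate}
\end{prop}

\begin{proof}
Take $T\in\mathcal L(X)$ with $\|T\|=1$ and $v(T)<\nu$. Let $P$ be given by Lemma~\ref{l:corner}, and put $S=P^\perp TP+PTP^\perp$. By \eqref{eq:corner} and Lemma~\ref{l:transfer}(ii), on $X_\C$ we have
$$
\|S\|\leq2,\qquad w(S)\leq2\nu,\qquad\|P^\perp SP\|>1/20.
$$
Since $P^\perp MP=0$ for central $M$, this proves (a).

The first estimate in (b) follows from \eqref{eq:exp}. Moreover, $\|U-I-sS\|\leq3s^2$, so
$$
\|P^\perp UP\|\geq\frac s{20}-3s^2>\frac s{30}.
$$
Suppose that $V$ is a Lamperti isomorphism with $\|U^{-1}V-I\|<s/50$. Then $\|V-U\|<s/40$ and $\|V-I\|\leq3s$. The band projections $VPV^{-1}$ and $P$ are thus at distance less than one, so they coincide. Hence $P^\perp VP=0$, and $\|P^\perp UP\|<s/40$, a contradiction.
\end{proof}

Combining Theorem~\ref{t:complex} and Proposition~\ref{p:converse} with the results of Sections~\ref{sec:lattice} and~\ref{sec:ri}, we arrive at the following statement.

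\begin{corollary}
For a real Banach lattice $X$ not containing $c_0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $n(X)>0$.
\item[(ii)] There is $C$ such that $\operatorname{dist}\bigl(T,\mathcal Z(X_\C)\bigr)\leq C\,w(T)$ for all $T\in\mathcal L(X_\C)$.
\item[(iii)] For every $\eta>0$ there is $\eps>0$ such that each automorphism $U$ of $X_\C$ with $\|U\|\|U^{-1}\|\leq1+\eps$ satisfies $\|U^{-1}V-I\|<\eta$ for some Lamperti isomorphism $V$.
\end{enumerate}
These conditions hold if $\delta(X)>0$, and also if $X$ is an r.i.\ space with $p_X>2$ or $q_X<2$. When they hold, every complex Banach lattice which is close enough to $X_\C$ in the Banach--Mazur distance is lattice isomorphic to $X_\C$.
\end{corollary}

\section{Open problems}

\begin{problem}
{\slshape Find the best constant $c$ such that $n(X)\geq c\inf_Fn(F)$ for all real Banach lattices $X$, where $F$ ranges over the two-dimensional sublattices of $X$.\,} Theorem~\ref{t:main} gives $c\geq1/8000$. The results of Chiclana and Colbrook quoted in the introduction give $c<1$.
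\end{problem}

\begin{problem}
{\slshape Characterize the real r.i.\ spaces with numerical index zero.\,} Theorem~\ref{t:ri} gives a necessary condition. Corollary~\ref{c:boyd} does not cover the Lorentz spaces $L_{2,r}$ with $r\neq2$.
\end{problem}

\begin{problem}
{\slshape Is there a real version of Theorem~\ref{t:complex}(b) for atomless r.i.\ spaces?\,} The exact isometries of these spaces are described in \cite{KR}. Positivity of the index is not sufficient for general real lattices, since the real spaces $\ell_1^2$ and $\ell_\infty^2$ are isometric through a map which does not preserve disjointness.
\end{problem}

\end{document}
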